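\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,colonequals}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{hyperref}

\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\slantsf}[1]{\textsl{\textsf{#1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[One double plane is enough]{One double plane is enough: \\ {\small Symmetric Monodromy of Fano Problems}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a general complete intersection in $\PP^n$ contains finitely many $r$-planes, these planes are permuted by a monodromy group. Hashimoto and Kadets proved that, apart from cubic surfaces and intersections of two quadrics, this group contains the alternating group. Their proof relies on the classification of finite simple groups and on computer calculations. We give a short proof by dimension counts, valid in every characteristic. It shows moreover that the group is the full symmetric group.
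\end{abstract}

\maketitle

\section{Introduction}\label{S:introduction}

The subject of this paper is the monodromy of linear spaces on complete intersections. Fix an algebraically closed field $K$, with no restriction on the characteristic. A \slantsf{Fano problem} is a triple $([d],n,r)$, where $[d]=(d_1,\dots,d_s)$ and all $d_i\geqslant 2$, such that
\begin{equation}\label{main-relation}
(r+1)(n-r)=\sum_{i=1}^s\binom{d_i+r}{r} \qquad\text{and}\qquad n\geqslant 2r+s. \tag{$\star$}
\end{equation}
By a theorem of Debarre and Manivel \cite[Theorem~2.1]{DM}, these conditions hold exactly when a general complete intersection of multidegree $[d]$ in $\PP^n$ contains a finite, nonzero number $N([d])$ of $r$-planes. The best known example is that of the $27$ lines on a cubic surface.

Let $V$ be the vector space of $s$-tuples of forms of degrees $d_1,\dots,d_s$ on $\PP^n$, and let
\[I\colonequals\{(f,\Lambda)\in V\times\G(r,n) : f|_\Lambda=0\}.\]
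The fiber of the projection $\pi\colon I\to V$ over $f$ is the \slantsf{Fano scheme} $F(f)$. Over a dense open subset of $V$ the map $\pi$ is a finite \'etale covering of degree $N([d])$. The monodromy group $G_{[d]}\subset S_{N([d])}$ of this covering, which is also the Galois group of the normal closure of $K(I)/K(V)$, is called the \slantsf{Fano monodromy group}. One obtains the same group from the space $M_{[d]}$ of tuples of hypersurfaces used in \cite{HK}: our covering is pulled back from $M_{[d]}$, and $K(V)$ is purely transcendental over $K(M_{[d]})$.

\begin{theorem}[Main Theorem]\label{main}
Let $([d],n,r)$ be a Fano problem with $([d],n,r)\neq((3),3,1)$ and $[d]\neq(2,2)$. Then $G_{[d]}=S_{N([d])}$. In particular, $G_{[d]}\supset A_{N([d])}$.
\end{theorem}

The inclusion $G_{[d]}\supset A_{N([d])}$ is the main theorem of Hashimoto and Kadets \cite[Theorem~1.1]{HK}. They establish $3$- or $4$-transitivity and then appeal to the classification of finite simple groups. Along the way they need a computer search through small Fano problems, machine computations of several degrees, and a separate argument for three quadrics. The two exclusions are necessary, since there the monodromy preserves nontrivial incidences among the planes; see \cite{Harris,HK}.

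Hashimoto and Kadets expected the equality $G_{[d]}=S_{N([d])}$. Over $\mathbb{C}$ it was proved by Harris \cite{Harris} for lines on hypersurfaces, and by Yahl \cite{Yahl}, using certified numerical computation, when $N([d])<75000$. Both obtain a transposition from a Fano scheme with a single double point. The lack of such a Fano scheme in general is the obstacle that led \cite{HK} to higher transitivity. We show that it always exists.

\begin{theorem}\label{double-plane}
Under the hypotheses of Theorem \ref{main}, there is an $f\in V$ such that $F(f)$ is finite, has one point of length $2$, and is reduced at all of its other points.
\end{theorem}

With Theorem \ref{double-plane} in hand, the only group theory required is that a doubly transitive group containing a transposition is symmetric.

The plan of the proof is that of Harris. The count of pairs of planes that gives double transitivity is due to Hashimoto and Kadets \cite[Section~4]{HK}, and we reprove it. Lemma \ref{irreducible} is a variant of the dimension count by which Debarre and Manivel prove that a general Fano scheme is smooth. The idea of prescribing a plane with a tangent vector, and testing for length $2$ by the second order criterion of Dedieu and Shub \cite{DS}, appears in Yahl's computations. What we add is a uniform reason why the remaining planes stay reduced (Lemmas \ref{disjoint} and \ref{meeting}). Related results on the ramification of zero loci are known for very ample vector bundles over $\mathbb{C}$ \cite[Section~2]{ALS}, but the bundle on $\G(r,n)$ that defines $F(f)$ is not ample when $r\geqslant1$.

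Section \ref{S:setup} fixes notation and recalls how a double point produces a transposition. Section \ref{S:numerology} proves the one inequality on which all of our dimension counts rest. Double transitivity is the subject of Section \ref{S:double-transitivity}, and Section \ref{S:multiple} studies the planes at which $\pi$ ramifies. Both theorems are proved in Section \ref{S:main}.

\section{Setup and strategy of the proof}\label{S:setup}

From now on $([d],n,r)$ satisfies the hypotheses of Theorem \ref{main}. If $n=1$, then $r=0$ and $s=1$, and both theorems are classical facts about the roots of a binary form. We therefore assume $n\geqslant2$.

Put $k\colonequals r+1$ and $c\colonequals n-r$. We treat $r$-planes as $k$-dimensional subspaces of $K^{k+c}$ and call them simply \slantsf{planes}. \emph{Dimensions of planes and of their intersections are always vector space dimensions.} The Grassmannian $\G\colonequals\G(r,n)$ has dimension $kc$. For a vector space $A$ of dimension $j$, let
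\[H(A)\colonequals\bigoplus_{i=1}^s\Sym^{d_i}(A^\vee),\qquad h(j)\colonequals\dim H(A)=\sum_{i=1}^s\binom{d_i+j-1}{d_i}.\]
Thus $V=H(K^{k+c})$, and the equality in \eqref{main-relation} reads $h(k)=kc$. For a plane $\Lambda$, let $V_\Lambda$ be the kernel of the surjective restriction map $V\to H(\Lambda)$. The scheme $I$ is a vector bundle over $\G$ with fibers $V_\Lambda$, so it is smooth and irreducible of dimension $kc+\dim V_\Lambda=\dim V$. The map $\pi$ is proper.

We will need local equations for $F(f)$. Given $\Lambda$, choose coordinates $x_1,\dots,x_k,y_1,\dots,y_c$ with $\Lambda=\{y=0\}$. Let $T\colonequals\Hom(\Lambda,K^c)$ be the space of $c$-tuples $\phi=(\phi_1,\dots,\phi_c)$ of linear forms in $x$. Sending $\phi$ to its graph $\{y=\phi(x)\}$ identifies $T$ with an open neighborhood of $\Lambda$ in $\G$. Expand $f\in V_\Lambda$ in powers of $y$:
\begin{equation}\label{expansion}
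f=\sum_a y_af_a(x)+\sum_{a\leqslant b}y_ay_bf_{ab}(x)+\cdots.
\end{equation}
Here $f_a$ and $f_{ab}$ are arbitrary $s$-tuples of forms of degrees $d_i-1$ and $d_i-2$, respectively. In the chart $T$, the scheme $F(f)$ is defined by the following equation with values in $H(\Lambda)$:
\begin{equation}\label{local-equation}
L_f(\phi)+Q_f(\phi)+\cdots=0,\qquad\text{where}\quad L_f(\phi)\colonequals\sum_a\phi_af_a,\quad Q_f(\phi)\colonequals\sum_{a\leqslant b}\phi_a\phi_bf_{ab}.
\end{equation}
The source and target of the linear map $L_f\colon T\to H(\Lambda)$ both have dimension $kc$, and $\ker L_f$ is the tangent space to $F(f)$ at $\Lambda$. We call $\Lambda$ a \slantsf{multiple plane} of $f$ if this tangent space is nonzero, that is, if $f$ belongs to
\[R_\Lambda\colonequals\{f\in V_\Lambda:\det L_f=0\}.\]
Otherwise $\Lambda$ is a reduced isolated point of $F(f)$, and $\pi$ is \'etale at $(f,\Lambda)$. Note that adding to $f$ a tuple that vanishes to second order along $\Lambda$ does not change $L_f$.

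Our strategy is to fix $\Lambda$ and show that a general $f\in R_\Lambda$ has no other multiple plane. The link with monodromy is the next lemma. It is due to Harris \cite{Harris} over $\mathbb{C}$, and the standard algebraic proof works in any characteristic, including $2$.

\begin{lemma}\label{transposition}
If some $f\in V$ is as in Theorem \ref{double-plane}, then $G_{[d]}$ contains a transposition.
\end{lemma}

\begin{proof}
Since $\pi$ is proper and $F(f)$ is finite, $\pi$ is finite over a neighborhood of $f$. It is also flat there, because $I$ and $V$ are smooth of the same dimension. Its base change to the completed local ring $\widehat{\calO}_{V,f}$ is the spectrum of $\prod_{p\in F(f)}\widehat{\calO}_{I,p}$. Each factor is regular, hence a domain, and is free over $\widehat{\calO}_{V,f}$ of rank equal to the length of $F(f)$ at $p$. Writing $E$ for the fraction field of $\widehat{\calO}_{V,f}$, we get
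\[K(I)\otimes_{K(V)}E\simeq E'\times E\times\dots\times E,\]
where $E'/E$ is a quadratic field extension. So the minimal polynomial of a primitive element of the separable extension $K(I)/K(V)$ factors over $E$ into one irreducible quadratic and linear factors. Its Galois group over $E$ is a subgroup of $G_{[d]}$ generated by a transposition.
\end{proof}

\section{Numerology}\label{S:numerology}

We will use the formula for the codimension of a determinantal locus three times, always in the following form: if $\dim B-\dim A=c-k$ and $0\leqslant j\leqslant\dim A$, then
\begin{equation}\label{determinantal}
\{\phi\in\Hom(A,B):\dim\ker\phi=j\}\quad\text{has codimension}\quad j(c-k+j).
\end{equation}
Each time, a kernel of dimension $j$ will save at most $h(j)$ linear conditions on $f$. The net cost of such a kernel is measured by the integer
\[e(j)\colonequals j(c-k+j)-h(j).\]
Clearly $e(0)=0$.

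\begin{lemma}\label{positivity}
We have $e(j)\geqslant1$ for $0<j<k$. Moreover $c>k$.
\end{lemma}

\begin{proof}
For $j\geqslant1$ put
\[q(j)\colonequals\frac{h(j)}{j}-j=\sum_{i=1}^s\frac1{d_i}\binom{d_i+j-1}{d_i-1}-j.\]
Then $q(k)=c-k$ and $e(j)=j\,(q(k)-q(j))$, so we must show that $q(j)<q(k)$ for $0<j<k$. By Pascal's rule,
\[q(j+1)-q(j)=\sum_{i=1}^s\frac1{d_i}\binom{d_i+j-1}{d_i-2}-1\ \geqslant\ \sum_{i=1}^s\frac{d_i-1}{2}-1.\]
Hence $q$ is strictly increasing unless $[d]$ is $(2,2)$, $(2)$, or $(3)$. The first case is excluded by hypothesis. In the second, \eqref{main-relation} gives $(k+1)/2=c\geqslant k$, so $n=1$, which is also excluded. In the third, $q(j+1)-q(j)=(j-1)/3$, and the desired inequality fails only for $k=2$, the cubic surface.

Finally, if $k\geqslant2$ then $c-k=q(k)>q(1)=s-1\geqslant0$, and if $k=1$ then $c-k=n-1>0$.
\end{proof}

\begin{remark}
This is the only place where the exclusions in Theorem \ref{main} are used. For the cubic surface and for two quadrics, $e(j)=0$ for all $0\leqslant j\leqslant k$.
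\end{remark}

\section{Double transitivity}\label{S:double-transitivity}

For a plane $\Lambda$ and $0\leqslant j<k$, let $\G_j(\Lambda)\colonequals\{\Sigma\in\G:\dim\Lambda\cap\Sigma=j\}$. Given $\Sigma\in\G_j(\Lambda)$, we write $V_{\Lambda,\Sigma}\colonequals V_\Lambda\cap V_\Sigma$. We can choose coordinates so that
\begin{equation}\label{adapted}
\Lambda=\{y=0\},\qquad\Sigma=\{x_1=\dots=x_m=y_{m+1}=\dots=y_c=0\},\qquad\text{where } m\colonequals k-j.
\end{equation}

\begin{lemma}\label{pairs}
For every $\Sigma\in\G_j(\Lambda)$ we have $\dim\G_j(\Lambda)+\dim V_{\Lambda,\Sigma}=\dim V_\Lambda-e(j)$.
\end{lemma}

\begin{proof}
Any two planes have a common complement, so the charts $T$ around $\Lambda$, for all choices of coordinates, cover $\G$. The graph of $\phi\in T$ meets $\Lambda$ in $\ker\phi$. Hence \eqref{determinantal} gives $\dim\G_j(\Lambda)=kc-j(c-k+j)$.

In the coordinates \eqref{adapted}, both $V_\Lambda$ and $V_\Sigma$ are spanned by subsets of the monomial basis of $V$. Exactly $h(k)=kc$ basis elements are nonzero on $\Sigma$, and $h(j)$ of these are also nonzero on $\Lambda$. Therefore $\dim V_{\Lambda,\Sigma}=\dim V_\Lambda-kc+h(j)$.
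\end{proof}

\begin{proposition}\label{2-transitive}
The group $G_{[d]}$ acts transitively on ordered pairs of distinct planes.
\end{proposition}

\begin{proof}
The complement of the diagonal in $I\times_VI$ is the union of the sets
\[I_j\colonequals\{(f,\Lambda,\Sigma):\Sigma\in\G_j(\Lambda),\ f\in V_{\Lambda,\Sigma}\},\qquad0\leqslant j<k.\]
By Lemma \ref{pairs} we have $\dim I_j=\dim V-e(j)$, so by Lemma \ref{positivity} only $I_0$ can dominate $V$. Since $I_0$ is a vector bundle over an open subset of $\G\times\G$, it is irreducible. Thus over a dense open subset of $V$ the covering of ordered pairs of distinct planes is connected.
\end{proof}

\section{Multiple planes}\label{S:multiple}

Fix a plane $\Lambda$. We first describe $R_\Lambda$, and then see how it interacts with a second plane $\Sigma$.

\begin{lemma}\label{irreducible}
The set $R_\Lambda$ is an irreducible hypersurface in $V_\Lambda$. It has a dense open subset $R_\Lambda^\circ$ such that for all $f\in R_\Lambda^\circ$ the kernel of $L_f$ is spanned by a single injective map $\phi\in T$.
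\end{lemma}

\begin{proof}
The set $R_\Lambda$ is the union of the projections to $V_\Lambda$ of the sets
\[Z_j\colonequals\{(f,[\phi])\in V_\Lambda\times\PP(T):L_f(\phi)=0,\ \dim\ker\phi=j\},\qquad0\leqslant j<k.\]
Fix $\phi$ with a kernel of dimension $j$. The linear forms $\phi_a$ generate the ideal of $\ker\phi\subset\Lambda$, so the image of the linear map $V_\Lambda\to H(\Lambda)$, $f\mapsto L_f(\phi)=\sum\phi_af_a$, consists of all tuples vanishing on $\ker\phi$. This map therefore has rank $kc-h(j)$, and \eqref{determinantal} gives
\begin{equation}\label{tangent-count}
\dim Z_j=\bigl(kc-1-j(c-k+j)\bigr)+\bigl(\dim V_\Lambda-kc+h(j)\bigr)=\dim V_\Lambda-1-e(j).
\end{equation}
In particular $R_\Lambda\neq V_\Lambda$. So $\det L_f$ is a nonzero homogeneous polynomial of degree $kc$ in $f$, and $R_\Lambda$ is nonempty of pure codimension $1$.

By Lemma \ref{positivity}, no $Z_j$ with $j>0$ is large enough to dominate a component of $R_\Lambda$. Hence the image of $Z_0$ is dense in $R_\Lambda$. Now $Z_0$ is a vector bundle over an open subset of $\PP(T)$, so $Z_0$ and $R_\Lambda$ are irreducible. They have the same dimension, so the fiber of $Z_0$ over a general $f\in R_\Lambda$ is finite and nonempty. This fiber is the open subset of injective maps in $\PP(\ker L_f)$, which forces $\ker L_f$ to be a line spanned by an injective map.
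\end{proof}

\begin{remark}
Since $R_\Lambda\neq V_\Lambda$, the map $\pi$ is \'etale at some point of $I$. This reproves, in our cases, the fact recalled in Section \ref{S:introduction} that $\pi$ is dominant and generically \'etale.
\end{remark}

\begin{lemma}\label{disjoint}
If $\Lambda\cap\Sigma=0$, then $R_\Lambda\cap R_\Sigma$ has codimension at least $2$ in $V_{\Lambda,\Sigma}$.
\end{lemma}

\begin{proof}
Use the coordinates \eqref{adapted}, so that all of $x_1,\dots,x_k$ vanish on $\Sigma$. Since $d_i\geqslant2$, the tuples $f_a(x)$ in \eqref{expansion} vanish on $\Sigma$. Thus passing from $V_\Lambda$ to $V_{\Lambda,\Sigma}$ only sets to zero some coefficients of monomials of degree at least $2$ in $y$, and these coefficients do not occur in $\det L_f$. By Lemma \ref{irreducible}, it follows that $R_\Lambda\cap V_{\Lambda,\Sigma}$ is an irreducible hypersurface in $V_{\Lambda,\Sigma}$. By symmetry, so is $R_\Sigma\cap V_{\Lambda,\Sigma}$. It remains to show that the two hypersurfaces are different.

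Take any $f\in V_{\Lambda,\Sigma}\setminus R_\Sigma$ and delete one term of its expansion \eqref{expansion}:
\[g\colonequals f-y_cf_c(x)\in V_{\Lambda,\Sigma}.\]
The map $L_g$ kills every $(0,\dots,0,\phi_c)$, so $g\in R_\Lambda$. On the other hand, $y_c$ vanishes on $\Sigma$ because $c>k$. Hence $y_cf_c(x)$ vanishes to second order along $\Sigma$, and $g\notin R_\Sigma$.
\end{proof}

Containing a second plane that meets $\Lambda$ already costs at least one condition, by Lemmas \ref{positivity} and \ref{pairs}. For such planes the following weaker bound will therefore suffice.

\begin{lemma}\label{meeting}
If $\Sigma\in\G_j(\Lambda)$ with $0<j<k$, then $R_\Lambda^\circ\cap V_{\Lambda,\Sigma}$ has codimension at least $1$ in $V_{\Lambda,\Sigma}$.
\end{lemma}

\begin{proof}
We repeat the count \eqref{tangent-count} inside $V_{\Lambda,\Sigma}$, using the coordinates \eqref{adapted}. For $\phi\in T$, let $\bar\phi\colon\Lambda\cap\Sigma\to K^{c-k+j}$ be the restriction of $(\phi_{m+1},\dots,\phi_c)$, so that
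\[\ker\bar\phi=\{x_1=\dots=x_m=\phi_{m+1}=\dots=\phi_c=0\}\subset\Lambda.\]

Suppose $\phi$ is injective. We claim that the image of $V_{\Lambda,\Sigma}\to H(\Lambda)$, $f\mapsto L_f(\phi)$, contains all tuples vanishing on $\ker\bar\phi$. Indeed, $V_{\Lambda,\Sigma}$ contains every tuple divisible by $y_a$ with $a>m$, and every tuple divisible by $x_by_a$ with $b\leqslant m$ and $a$ arbitrary. So the image contains every tuple divisible by $\phi_a$ with $a>m$, or by $x_b\phi_a$ with $b\leqslant m$. As $\phi$ is injective, the $\phi_a$ span all linear forms on $\Lambda$. Since $d_i\geqslant2$, the image therefore contains every tuple divisible by $x_b$ with $b\leqslant m$. This proves the claim.

Consequently, for an injective $\phi$ with $\dim\ker\bar\phi=l$, the equation $L_f(\phi)=0$ imposes at least $kc-h(l)$ independent linear conditions on $f\in V_{\Lambda,\Sigma}$. The assignment $\phi\mapsto\bar\phi$ is a linear surjection onto $\Hom(\Lambda\cap\Sigma,K^{c-k+j})$, so by \eqref{determinantal} these $\phi$ lie in a subset of codimension $l(c-k+l)$ in $T$. As in \eqref{tangent-count}, the resulting pairs $(f,[\phi])$ form a set of dimension at most
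\[\dim V_{\Lambda,\Sigma}-1-e(l)\leqslant\dim V_{\Lambda,\Sigma}-1.\]
Every $f\in R_\Lambda^\circ\cap V_{\Lambda,\Sigma}$ occurs in such a pair for some $0\leqslant l\leqslant j$, and the lemma follows.
\end{proof}

\section{Main Theorem}\label{S:main}

\begin{proof}[Proof of Theorem \ref{double-plane}]
Fix a plane $\Lambda$, and for $0\leqslant j<k$ consider the locally closed set
\[B_j\colonequals\{(f,\Sigma):\Sigma\in\G_j(\Lambda),\ f\in R_\Lambda^\circ\cap R_\Sigma\}.\]
Lemmas \ref{pairs} and \ref{disjoint} give $\dim B_0\leqslant\dim V_\Lambda-2$. For $j>0$, Lemmas \ref{pairs}, \ref{meeting}, and \ref{positivity} give
\[\dim B_j\leqslant\dim V_\Lambda-e(j)-1\leqslant\dim V_\Lambda-2.\]
Hence no $B_j$ dominates the hypersurface $R_\Lambda$, and there is a dense open subset $U\subset R_\Lambda^\circ$ such that $\Lambda$ is the only multiple plane of any $f\in U$. For $f\in U$ all other points of $F(f)$ are reduced and isolated; in particular $F(f)$ is finite.

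It remains to arrange that $\Lambda$ has length $2$. Take $f\in U$, and let $\phi$ be an injective map spanning $\ker L_f$. Varying the terms $f_{ab}$ in \eqref{expansion} does not change $L_f$, so it moves $f$ in an affine space contained in $R_\Lambda$. A general point of this affine space still lies in $U$. The products $\phi_a\phi_b$ span all quadratic forms on $\Lambda$, so as the $f_{ab}$ vary, $Q_f(\phi)=\sum\phi_a\phi_bf_{ab}$ takes every value in $H(\Lambda)$. Since $L_f$ is not surjective, a general choice of the $f_{ab}$ gives an $f\in U$ with
\begin{equation}\label{obstructed}
Q_f(\phi)\notin\im L_f.
\end{equation}

Let $(\calO,\mm)$ be the local ring of $F(f)$ at $\Lambda$, so that $\dim\mm/\mm^2=1$. If $\mm^2\neq0$, then $\calO/\mm^3\simeq K[t]/(t^3)$ by Nakayama's lemma. After rescaling $t$, this yields a solution $t\phi+t^2\psi$ of \eqref{local-equation} modulo $t^3$, for some $\psi\in T$. The coefficient of $t^2$ in that equation is $L_f(\psi)+Q_f(\phi)$, and its vanishing contradicts \eqref{obstructed}. Hence $\mm^2=0$, and $\calO$ has length $2$.
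\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{double-plane} and Lemma \ref{transposition}, the group $G_{[d]}$ contains a transposition. By Proposition \ref{2-transitive}, every transposition is conjugate to this one by an element of $G_{[d]}$. Therefore $G_{[d]}=S_{N([d])}$.
\end{proof}

\begin{thebibliography}{ALS22}

\bibitem[ALS22]{ALS}
H.~Abo, R.~Lazarsfeld, and G.~G.~Smith, \emph{Ramification and discriminants of vector bundles and a quick proof of Bogomolov's theorem}, arXiv:2204.10352 (2022).

\bibitem[DM98]{DM}
O.~Debarre and L.~Manivel, \emph{Sur la vari\'et\'e des espaces lin\'eaires contenus dans une intersection compl\`ete}, Math. Ann. \textbf{312} (1998), 549--574.

\bibitem[DS01]{DS}
J.-P.~Dedieu and M.~Shub, \emph{On simple double zeros and badly conditioned zeros of analytic functions of $n$ variables}, Math. Comp. \textbf{70} (2001), 319--327.

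\bibitem[Har79]{Harris}
J.~Harris, \emph{Galois groups of enumerative problems}, Duke Math. J. \textbf{46} (1979), 685--724.

\bibitem[HK22]{HK}
S.~Hashimoto and B.~Kadets, \emph{38406501359372282063949 and all that: monodromy of Fano problems}, Int. Math. Res. Not. \textbf{2022}, no.~5, 3349--3370. Numbering follows arXiv:2002.04580.

\bibitem[Yah22]{Yahl}
T.~Yahl, \emph{Computing Galois groups of Fano problems}, arXiv:2209.07010 (2022).

\end{thebibliography}

\end{document}
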